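\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem-intro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
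\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\W}{\mathsf{W}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sol}{\mathsf{Sol}_{sc,c}}
\newcommand{\Ker}{\mathsf{Ker}_{sc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rd}{\R^{\dagger_{gg'}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\fiber}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE M{\O}LLER ISOMORPHISM\\[3mm]
THEOREM FOR PARACAUSALLY RELATED METRICS}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Moretti, Murro and Volpe states that formally selfadjoint normally
hyperbolic operators over paracausally related metrics are connected by a
M{\o}ller operator, which intertwines their causal propagators and preserves the
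Hadamard condition, also off shell. A short proof of the full statement is given.
For two operators which agree near a Cauchy hypersurface, the M{\o}ller operator
is written as the time-slice projection of the second plus a term which factors
through the first. From this formula the intertwining property follows in one
line, and the Hadamard property from the composition rule for wavefront sets.
No theorem on the existence or the propagation of Hadamard bidistributions is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A standard way to compare linear field theories on two globally hyperbolic
spacetimes is to pass through a third one, which agrees with the first at early
times and with the second at late times. The method goes back to Fulling,
Narcowich and Wald \cite{FNW}. Its off-shell form, in which the comparison map
acts on all field configurations, is the \emph{M{\o}ller operator} of
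\cite{BF,DHP,DD}. Moretti, Murro and Volpe \cite{MMV} extended it to a large
class of pairs of metrics on a fixed manifold $\M$. Write $g\preceq g'$ if the
open future cones satisfy $V_x^{g+}\subset V_x^{g'+}$ for all $x\in\M$. The
equivalence relation that $\preceq$ generates among globally hyperbolic metrics
is the {\bf paracausal relation} $g\simeq g'$.

We give short proofs of the three theorems stated in the introduction of
\cite{MMV}, keeping their numbering. The notation is collected at the end of this
section. The first theorem is geometric and is not needed for the other two.

\begin{theorem-intro}[Section \ref{sec:char}]\label{T1}
Two globally hyperbolic metrics are paracausally related if and only if they are
the ends of a finite sequence of globally hyperbolic metrics in which the open
future cones of consecutive terms meet at every point.
\end{theorem-intro}

The next two theorems form the main result. In both, $\E\to\M$ is a vector bundle
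with a non-degenerate, possibly indefinite, fiber metric. The metrics
$g\simeq g'$ are globally hyperbolic, with $\vol_{g'}=c'\vol_g$, and $\N,\N'$ are
normally hyperbolic and formally selfadjoint operators on $\E$ for $g$ and $g'$
respectively.

\begin{theorem-intro}[Section \ref{sec:general}]\label{T2}
Let $\E$ be real or complex. There are infinitely many M{\o}ller operators from
$\N$ to $\N'$ (Definition \ref{def:moller}). Each of them is a linear isomorphism
$\R:\Gamma(\E)\to\Gamma(\E)$ with the following properties.
\begin{itemize}
\item[(1)] $\R$ maps $\Sol(\N)$ onto $\Sol(\N')$ and $\Ker(\N)$ onto $\Ker(\N')$,
and $\sigma^{\N'}_{g'}(\R u,\R v)=\sigma^\N_g(u,v)$ for $u,v\in\Ker(\N)$.
\item[(2)] $\R\,\G_\N\,\Rd=\G_{\N'}$.
\item[(3)] $c'\N'\R=\N$.
\item[(4)] $\Rd\N'=\N$ on $\Gamma_c(\E)$.
\item[(5)] $\Rd$ is a homeomorphism of $\Gamma_c(\E)$, with inverse
$(\R^{-1})^{\dagger_{g'g}}$.
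\end{itemize}
\end{theorem-intro}

\begin{theorem-intro}[Section \ref{sec:had}]\label{T3}
Let $\E$ be real and let $\nu\in\Gamma_c'(\E\boxtimes\E)$ be of Hadamard type for
$g$, with $\nu-\nu^\top\equiv i\G_\N$. For any M{\o}ller operator $\R$ from $\N$
to $\N'$, put $\nu'(f,h):=\nu(\Rd f,\Rd h)$. Then
\begin{itemize}
\item[(i)] $\nu$ is a bisolution of $\N$, and $\nu'$ of $\N'$, modulo smooth kernels;
\item[(ii)] $\nu'\in\Gamma_c'(\E\boxtimes\E)$;
\item[(iii)] $\nu'-\nu'^\top\equiv i\G_{\N'}$;
\item[(iv)] $\nu'$ is of Hadamard type for $g'$.
\end{itemize}
\end{theorem-intro}

The idea is the following. Suppose that two wave operators $\P,\Q$ agree on a
time slab $U$, and let the function $\theta$ pass from $0$ to $1$ inside $U$. We
write the M{\o}ller operator from $\P$ to $\Q$ as
\begin{equation}\label{eq:idea}
\R=\G_\Q[\Q,\theta]+\K_\Q\P\,,
\end{equation}
where $\K_\Q$ is a right inverse of $\Q$. Everything we have to transport solves
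the equation of $\P$, exactly or up to a smooth error. So the second term
contributes nothing, or something smooth. The first term only reads its argument
on $U$, where the two theories coincide, and propagates it with $\Q$. The two
operators never have to be compared in the region where they differ.

In \cite{MMV} the retarded and advanced operators $\Id+\G_\Q^\pm(\P-\Q)$ are
inverted through resolvent identities, and (2) is obtained by expanding a triple
product. Theorem \ref{T3} then requires a microlocal lemma on smooth dependence
on parameters, a computation in local trivializations, and the propagation theorem
for Hadamard singularities. Formula \eqref{eq:idea} makes all these steps
unnecessary: the core of our argument consists of Propositions \ref{prop:R},
\ref{prop:G} and \ref{prop:H}. We use no result of \cite{MMV}. Our microlocal
inputs are the wavefront set of the causal propagator of a single operator and
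H\"ormander's composition rule. Inputs of the same kind are used in \cite{MMV} as
well, in addition to the propagation theorem. We also repair a small defect in
the original interpolation, see Remarks \ref{rem:compare}.

The ingredients are known, and what we claim is the shorter route. The time-slice
operator $\G_\Q[\Q,\theta]$ is classical \cite{Dimock}, and so is the splitting in
Lemma \ref{lem:split}, see e.g.\ \cite{Khavkine}. M{\o}ller operators are
characterized by an equation and an initial condition in \cite[Section 4.2]{BF}.
The two arguments with disjoint wavefront sets in the proof of Theorem \ref{T3}
are due to Radzikowski \cite[Note added in proof]{Rad} and to Sahlmann and Verch
\cite{SV}. Closest to Proposition \ref{prop:H} is the work of Fewster
\cite{FewHad}, who propagates the Hadamard condition for on-shell states from
information on the wavefront set of the propagator alone.

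Section \ref{sec:geo} contains the Lorentzian geometry and Section \ref{sec:wave}
the analytic preliminaries. M{\o}ller operators are constructed in Section
\ref{sec:moller} and applied to bidistributions and states in Section
\ref{sec:aqft}. Section \ref{sec:concl} reviews the role of the hypotheses.

\subsection*{General notation and conventions}
\begin{itemize}
\item[-] $\M$ is connected, of dimension at least $2$. Metrics have signature
$(-,+,\dots,+)$ and carry a time orientation; $g^\sharp$ is the dual metric. A
{\bf Cauchy temporal function} is a smooth surjection $t:\M\to\RR$ with
past-directed timelike gradient whose level sets meet every inextendible timelike
curve exactly once. A metric is globally hyperbolic if and only if it has one
\cite{BS}.

\item[-] The fiber metric $\fiber{\cdot}{\cdot}$ is symmetric or Hermitian.
$\Gamma(\E)$ and $\Gamma_c(\E)$ are the spaces of smooth and of test sections, and
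$(f,u)_g:=\int_\M\fiber{f}{u}\vol_g$. The adjoint
$\Rd:\Gamma_c(\E)\to\Gamma_c(\E)$ is defined by $(f,\R u)_{g'}=(\Rd f,u)_g$ for
all $u\in\Gamma(\E)$.

\item[-] A second order operator $\N$ is {\bf normally hyperbolic} for $g$ if its
leading part is $-g^{jk}\partial_j\partial_k\,\Id_\E$. The space $\Sol(\N)$
consists of the sections $u$ such that $\N u\in\Gamma_c(\E)$ and
$\supp u\subset J(L):=J_+(L)\cup J_-(L)$ for some compact $L$. (By finite
propagation speed, it is equivalent to ask that $\supp u$ meet every spacelike
Cauchy hypersurface in a compact set.) $\Ker(\N)$ is the subspace where $\N u=0$.
The causal propagator $\G_\N$ and the symplectic form $\sigma_g^\N$ are recalled
in Section \ref{sec:facts}.

\item[-] $\Gamma_c'(\E\boxtimes\E)$ is the space of complex-valued bidistributions.
We put $\nu^\top(f,h):=\nu(h,f)$ and write $\equiv$ for equality modulo smooth
kernels. In Theorem \ref{T3}, $\G_\N(f,h):=(f,\G_\N h)_g$ and
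$\G_{\N'}(f,h):=(f,\G_{\N'}h)_{g'}$, and the claim on $\nu$ in (i) means
$\nu(\N\,\cdot,\cdot)\equiv0\equiv\nu(\cdot,\N\,\cdot)$.

\item[-] $\cN_g^+$ and $\cN_g^-=-\cN_g^+$ are the sets of nonzero future and past
directed null covectors. For null covectors, $p\sim_g q$ means that they lie on
the same orbit of the geodesic flow in $T^*\M$; this relation preserves
$\cN^\pm_g$. A bidistribution is of {\bf Hadamard type} for $g$ if its wavefront
set is $\{(p,-q): p\sim_g q,\ p\in\cN_g^+\}$.
\end{itemize}

\section{Light cones and the paracausal relation}\label{sec:geo}

We need three facts from linear algebra. A quadratic form is Lorentzian if it is
positive definite on a hyperplane and takes a negative value. A vector $X\neq0$ is
$g$-timelike if and only if $g^\sharp$ is positive definite on its annihilator
$X^\circ$. Finally, for Lorentzian metrics $h$ and $g$,
\begin{equation}\label{eq:dual}
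\text{$h$-timelike vectors are $g$-timelike}\iff
\text{$g$-timelike covectors are $h$-timelike}.
\end{equation}
Indeed, a covector is timelike exactly when it annihilates no causal vector,
causal vectors are limits of timelike ones, and the same holds with vectors and
covectors exchanged.

\subsection{Interpolation of comparable metrics}

\begin{lemma}\label{lem:cones}
Let $g_0\preceq g_1$, let $t$ be a Cauchy temporal function for $g_1$, and let
$\alpha,\beta$ be smooth real functions without common zeros. Then
$\alpha^2g_0^\sharp+\beta^2g_1^\sharp$ is the dual of a Lorentzian metric $h$ for
which $t$ is a Cauchy temporal function. In particular, $t$ is one for $g_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, the form is negative on all $g_1$-timelike covectors,
including $dt$. It is positive definite on $X^\circ$ if $X$ is $g_0$-timelike. So
it is Lorentzian, and we orient $h$ so that $t$ increases towards the future. By
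\eqref{eq:dual} again, an inextendible $h$-timelike curve is $g_1$-timelike. Hence
it meets each level set of $t$ exactly once.
\end{proof}

\subsection{Metrics with intersecting future cones}\label{sec:char}

\begin{proof}[Proof of Theorem \ref{T1}]
Nested cones intersect, so it suffices to prove that $g\simeq g'$ if
$V_x^{g+}\cap V_x^{g'+}\neq\emptyset$ for all $x$. Being future-directed timelike
for both metrics is an open convex condition, so a partition of unity gives a
vector field $X$ with this property. On nonzero $g'$-causal covectors we have
$\xi(X)\ne0$. There the ratio $g^\sharp(\xi,\xi)/\xi(X)^2$ is continuous and
homogeneous of degree zero, hence bounded over compact subsets of $\M$. Choose a
smooth function $\lambda>0$ on $\M$ which exceeds it, and put
$h^\sharp:=g^\sharp-\lambda\,X\otimes X$. This form is positive definite on
$X^\circ$ and negative on every covector which is timelike for $g$ or for $g'$. So
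$h$ is Lorentzian and, when oriented by $X$, satisfies $h\preceq g$ and
$h\preceq g'$ by \eqref{eq:dual}. It is globally hyperbolic by Lemma
\ref{lem:cones}.
\end{proof}

\section{Wave operators and the time-slice splitting}\label{sec:wave}

A {\bf wave operator} is an operator $\P$ on $\E$ which is normally hyperbolic for
a globally hyperbolic metric $g_\P$; the time orientation is part of the data. We
fix once and for all the pairing $(\cdot,\cdot):=(\cdot,\cdot)_g$. From now on,
\emph{the symbol $^*$ and the word selfadjoint refer to this pairing}, whatever
the metric of the operator. If $\P$ is a wave operator, so is $\P^*$, with the
same metric.

\subsection{Classical facts}\label{sec:facts}

Let $\P$ be a wave operator. Causal notions refer to $g_\P$.

\begin{itemize}
\item[(F1)] \emph{Green operators} (\cite{BGP} and \cite[Sections 1 and 3]{Baer}).
If $t$ is a Cauchy temporal function and $L$ is compact, then
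$J_-(L)\cap\{t\ge a\}$ and $J_+(L)\cap\{t\le a\}$ are compact. Thus $\{t\geq a\}$
is past compact and $\{t\le a\}$ is future compact. On smooth sections with past
(resp.\ future) compact support, $\P$ has a two-sided inverse $\G_\P^+$ (resp.\
$\G_\P^-$). It satisfies $\supp\G_\P^\pm u\subset J_\pm(\supp u)$, and it is
$C^\infty$-continuous on sections supported in a fixed past (resp.\ future)
compact set. The {\bf causal propagator} is $\G_\P:=\G_\P^+-\G_\P^-$.

\item[(F2)] \emph{Green's formula} \cite{BGP,Dimock}. Let $\nabla$ be the unique
connection for which $\N+\mathrm{tr}_g\nabla^2$ has order zero; it is metric, since
$\N$ is selfadjoint. The {\bf symplectic form}
$\sigma_g^\N(u,v):=\int_\Sigma(\fiber{u}{\nabla_nv}-\fiber{\nabla_nu}{v})\vol_\Sigma$
on $\Ker(\N)$ does not depend on the spacelike Cauchy hypersurface $\Sigma$, with
future unit normal $n$, and
\[
\sigma_g^\N(u,\G_\N h)=(u,h)_g\qquad\text{for } u\in\Ker(\N),\ h\in\Gamma_c(\E).
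\]
(Integrate $\fiber{u}{\N\G_\N^+h}$ by parts over the past of a $\Sigma$ lying to
the future of $\supp h$.) The same holds for $\N'$ and $g'$.

\item[(F3)] \emph{Singularities of the propagator.} The Schwartz kernel of $\G_\P$
has wavefront set $\{(p,-q):p\sim_{g_\P}q\}$. See \cite{DH} for scalar operators,
and \cite[Theorem A.5]{Sanders} or \cite[Theorem 1.1(c)]{FewPol} for bundles.
\end{itemize}

If $f\in\Gamma_c(\E)$ and $u$ is in the domain of $\G^\pm_\P$, then
\begin{equation}\label{eq:adj}
(f,\G_\P^\pm u)=(\P^*\G_{\P^*}^\mp f,\G_\P^\pm u)=(\G_{\P^*}^\mp f,u)\,,
\end{equation}
because the supports of $\G_{\P^*}^\mp f$ and $\G_\P^\pm u$ meet in a compact set.

\subsection{The splitting}

\begin{definition}
A continuous linear map $\T:\Gamma(\E)\to\Gamma(\E)$ is {\bf regular} if there is
a map $\T^*:\Gamma_c(\E)\to\Gamma_c(\E)$, with $(f,\T u)=(\T^*f,u)$, which sends
the sections supported in any given compact set continuously to sections supported
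in another compact set.
\end{definition}

Differential operators are regular, and so are sums and products of regular
operators.

A {\bf slab} is a set $U=\{a<t<b\}$, where $t$ is a Cauchy temporal function and
$a<b$. Given a slab, fix a smooth real function $\theta$ of $t$ which is $0$ near
$(-\infty,a]$ and $1$ near $[b,\infty)$. The coefficients of the differential
operator $[\P,\theta]$ are supported in $U$. So we can define, on all of
$\Gamma(\E)$,
\[
\Pi_\P:=\G_\P[\P,\theta]\,,\qquad \K_\P:=\G_\P^+\theta+\G_\P^-(1-\theta)\,.
\]

\begin{lemma}\label{lem:split}
The operators $\Pi_\P$ and $\K_\P$ are regular, and
\begin{equation}\label{eq:split}
\P\Pi_\P=0\,,\qquad \P\K_\P=\Id\,,\qquad \Pi_\P+\K_\P\P=\Id\,.
\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow from $\P\G_\P^\pm=\Id$. For the third, add
\[
\G_\P^+\theta\P=\theta-\G_\P^+[\P,\theta]\qquad\text{and}\qquad
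\G_\P^-(1-\theta)\P=1-\theta+\G_\P^-[\P,\theta]\,.
\]
By \eqref{eq:adj}, $\K_\P^*=\theta\G_{\P^*}^-+(1-\theta)\G_{\P^*}^+$. If
$\supp f$ lies in a compact set $L$, then $\supp\K_\P^*f$ lies in the compact set
$(J_-(L)\cap\{t\ge a\})\cup(J_+(L)\cap\{t\le b\})$. The continuity in (F1) now
shows that $\K_\P$ is regular. Hence so is $\Pi_\P=\Id-\K_\P\P$.
\end{proof}

\section{M{\o}ller operators for wave operators}\label{sec:moller}

\subsection{Operators which agree on a slab}

Two wave operators $\P,\Q$ {\bf match} on $U=\{a<t<b\}$ if $t$ is a Cauchy temporal
function for both $g_\P$ and $g_\Q$, and $\P=\Q$ on $U$. The two metrics and their
time orientations then agree on $U$, and
\[
\B:=[\P,\theta]=[\Q,\theta]\qquad\text{on all of }\M .
\]
The {\bf elementary M{\o}ller operator} from $\P$ to $\Q$ is the regular operator
\begin{equation}\label{eq:R}
\R_{\Q\P}:=\Pi_\Q+\K_\Q\P=\G_\Q\B+\K_\Q\P\,.
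\end{equation}

\begin{proposition}\label{prop:R}
For $u\in\Gamma(\E)$, the section $v=\R_{\Q\P}u$ is the unique solution of
\begin{equation}\label{eq:char}
\Q v=\P u\,,\qquad v|_U=u|_U\,.
\end{equation}
The operator $\R_{\Q\P}$ has inverse $\R_{\P\Q}$. It maps $\Sol(\P)$ onto
$\Sol(\Q)$ and $\Ker(\P)$ onto $\Ker(\Q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:split}, $\Q v=\P u$ and $v-u=\K_\Q w$, where $w:=(\P-\Q)u$ vanishes on
$U$. The section $\G_\Q^+\theta w$ is supported in $\{t\ge b\}$, and
$\G_\Q^-(1-\theta)w$ in $\{t\le a\}$. Hence $v=u$ on $U$. Uniqueness holds because
every section satisfies $v=\G_\Q\B v+\K_\Q\Q v$, and so is determined by $v|_U$ and
$\Q v$. Since \eqref{eq:char} is symmetric in $(\P,u)$ and $(\Q,v)$, the inverse
is $\R_{\P\Q}$.

If $u\in\Sol(\P)$, then $\P u$ has compact support, and so has $\B u$ by (F1).
Therefore $v\in\Sol(\Q)$ by \eqref{eq:R}. The same applies to the inverse, and
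$\Q v=0$ if and only if $\P u=0$.
\end{proof}

By \eqref{eq:char}, $\R_{\Q\P}$ does not depend on $\theta$. Nor does it change
when $\P$ and $\Q$ are multiplied on the left by the same positive function.

\begin{proposition}\label{prop:G}
If $\P$ and $\Q$ are selfadjoint, then $\R_{\Q\P}\,\G_\P\,\R_{\Q\P}^*=\G_\Q$ on
$\Gamma_c(\E)$.
\end{proposition}

\begin{proof}
Both $\B$ and, by \eqref{eq:adj}, $\G_\Q$ change sign under taking adjoints. So
$\R_{\Q\P}^*=\B\G_\Q+\P\K_\Q^*$. As $\G_\P\P$ and $\Q\G_\Q$ vanish on
$\Gamma_c(\E)$,
\[
\G_\P\R_{\Q\P}^*=\G_\P\B\G_\Q=(\G_\P\B+\K_\P\Q)\,\G_\Q=\R_{\Q\P}^{-1}\G_\Q\,.
\qedhere
\]
\end{proof}

\subsection{Paracausally related metrics}\label{sec:general}

The second volume form can be absorbed into the operator. Indeed, $c'\N'$ is a
selfadjoint wave operator, and its metric $g'/c'$ has the same cones as $g'$. For
regular $\R$, the definitions give
\begin{equation}\label{eq:dict}
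\G_{\N'}=\G_{c'\N'}\,c'\,,\qquad \Rd=\R^*c'\,.
\end{equation}

\begin{definition}\label{def:moller}
A {\bf chain} is a sequence of wave operators $\P_0=\N,\P_1,\dots,\P_m=c'\N'$ in
which each term matches the next on a chosen slab. Its {\bf product} is
$\R:=\R_{\P_m\P_{m-1}}\cdots\R_{\P_1\P_0}$. We call $\R$ a {\bf M{\o}ller operator}
from $\N$ to $\N'$ if $\R\,\G_\N\R^*=\G_{c'\N'}$.
\end{definition}

By Proposition \ref{prop:G}, the last condition is automatic when all the $\P_k$
are selfadjoint.

\begin{lemma}\label{lem:chain}
If $g\simeq g'$, there is a chain of selfadjoint operators.
\end{lemma}

\begin{proof}
Let $g=g_0,\dots,g_r=g'$, with $r\geq1$, be globally hyperbolic metrics such that
consecutive ones are $\preceq$-comparable. Put $\W_0:=\N$ and $\W_r:=c'\N'$. For
$0<k<r$, let $\W_k$ be the selfadjoint part of $-\mathrm{tr}_{g_k}\nabla^2$, for
any connection $\nabla$. Each $\W_k$ is a selfadjoint wave operator with the cones
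of $g_k$.

Given $k<r$, take a Cauchy temporal function $t$ for the one of $g_k,g_{k+1}$ which
has the wider cones. Choose smooth real functions with $\alpha^2+\beta^2=1$, such
that $\alpha=1$ on $\{t\le0\}$ and $\beta=1$ on $\{t\ge1\}$. The operator
\begin{equation}\label{eq:interp}
\Q_k:=\alpha\W_k\alpha+\beta\W_{k+1}\beta
\end{equation}
is selfadjoint. By Lemma \ref{lem:cones}, it is a wave operator which matches
$\W_k$ on $\{-1<t<0\}$ and $\W_{k+1}$ on $\{1<t<2\}$. The required chain is
$\W_0,\Q_0,\W_1,\dots,\Q_{r-1},\W_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A M{\o}ller operator exists by Lemma \ref{lem:chain} and Proposition \ref{prop:G}.
Let $\R$ be any one. By Proposition \ref{prop:R}, it is regular with a regular
inverse, it satisfies (3), and it maps the solution spaces as stated in (1). In
view of \eqref{eq:dict}, (2) is the identity $\R\G_\N\R^*=\G_{c'\N'}$, and (4) is
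the adjoint of (3). The continuous maps $\Rd=\R^*c'$ and
$(\R^{-1})^{\dagger_{g'g}}=c'^{-1}(\R^{-1})^*$ are inverse to each other, which is
(5).

Let $u,v\in\Ker(\N)$. By \eqref{eq:split}, $v=\G_\N[\N,\theta]v$ belongs to
$\G_\N\Gamma_c(\E)$. So by (5) we can write $v=\G_\N\Rd h$ with
$h\in\Gamma_c(\E)$, and then $\R v=\G_{\N'}h$ by (2). Now (F2) completes the proof
of (1):
\[
\sigma_{g'}^{\N'}(\R u,\R v)=(\R u,h)_{g'}=(u,\Rd h)_g=\sigma_g^\N(u,v)\,.
\]

It remains to see that there are infinitely many choices. Let $\phi\neq0$ be a
real test function. Pass from $\N$ to $\N+\phi$ on a slab in the past of
$\supp\phi$, and back on a slab in its future. The product is
$\T_\phi=(\Id+\G_\N^-\phi)(\Id+\G_\N^+\phi)^{-1}$, and $\R\T_\phi$ is again a
M{\o}ller operator. The range of $\T_\phi-\Id$ is $\G_\N(\phi\,\Gamma(\E))$. It
consists of solutions supported in $J(\supp\phi)$, and it is nonzero by (F3). Let
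$\supp\phi$ shrink to a point $x$. If $\T_\phi$ took only finitely many values, some
nonzero solution would be supported in $J(x)$. This is impossible, since its data
on a spacelike Cauchy hypersurface through $x$ would vanish.
\end{proof}

\begin{remarks}\label{rem:compare}
The following comparison with \cite{MMV} is not used in the proofs.
\begin{itemize}
\item[(1)] For $g_0\preceq g_1$, the building blocks of \cite[Section 4]{MMV} are
\[
\R_+=\Id-\G^+_{\rho\N_\chi}(\rho\N_\chi-\N_0)\,,\qquad
\R_-=\Id-\G^-_{\rho'\N_1}(\rho'\N_1-\rho\N_\chi)\,.
\]
Here $\N_\chi=(1-\chi)\N_0+\chi\N_1$ has metric $g_\chi$, while
$\rho=\vol_{g_\chi}/\vol_{g_0}$ and $\rho'=\vol_{g_1}/\vol_{g_0}$. Since
$\R_{\Q\P}=\Id+\K_\Q(\P-\Q)$, these are elementary M{\o}ller operators, for an
early and a late slab respectively. Multiplying the three wave operators by
$\vol_{g_0}/\vol_g$, one sees that every operator constructed in \cite{MMV} is the
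product of a chain. So Theorems \ref{T2} and \ref{T3} apply to each of them which
has property (2).

\item[(2)] That proviso is needed. In \cite{MMV}, $\N_\chi$ is treated as formally
selfadjoint for $\vol_{g_\chi}$, and this can fail. On $\RR^2$, take
$g_j=-dt^2+s_j^{-2}dx^2$ and $\N_j=\partial_t^2-s_j^2\partial_x^2$, with constants
$0<s_0<s_1$, and let $\chi=\chi(t)$. The evolution of $\N_\chi$ conserves
$\int(u\,\partial_tv-v\,\partial_tu)\,dx$, whereas $\sigma_{g_j}^{\N_j}$ is
$s_j^{-1}$ times this integral. So $\R_-\R_+$ multiplies the symplectic form by
$s_0/s_1$. A symmetric interpolation, such as \eqref{eq:interp}, removes the
problem.
\end{itemize}
\end{remarks}

\section{M{\o}ller operators and the Hadamard condition}\label{sec:aqft}

In this section $\E$ is real.

\subsection{Regular operators acting on bidistributions}

For regular $\S,\T$ and a bidistribution $\nu$, put
\[
\big((\S\otimes\T)\nu\big)(f,h):=\nu(\S^*f,\T^*h)\,.
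\]
This is a bidistribution by the Schwartz kernel theorem, and the action is
compatible with sums and products of operators. Moreover,
\begin{equation}\label{eq:smooth}
\nu\equiv0\quad\Longrightarrow\quad(\S\otimes\T)\nu\equiv0\,.
\end{equation}
Indeed, if $\nu$ is the kernel of $\Lambda$, then $(\S\otimes\T)\nu$ is the kernel
of $\S\Lambda\T^*$. An operator has a smooth kernel exactly when it extends to a
continuous map from compactly supported distributions to $\Gamma(\E)$
\cite[Theorem 5.2.6]{Hor}. This property passes from $\Lambda$ to $\S\Lambda\T^*$,
because the transpose of $\T$ extends $\T^*$ continuously to compactly supported
distributions.

The last classical fact we need is H\"ormander's composition rule
\cite[Theorem 8.2.14]{Hor}, applied to $\Lambda\T^*$. Its properness hypothesis is
the support condition in the definition of regularity.

\begin{itemize}
\item[(F4)] Let $\T$ be regular, and let $\WF(\T)$ be the wavefront set of its
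kernel. Suppose that no pair in $\WF(\T)$ or in $\WF(\nu)$ has a zero component.
If $(p,q)\in\WF((\Id\otimes\T)\nu)$, then there is $q_1$ with
$(p,q_1)\in\WF(\nu)$ and $(q,-q_1)\in\WF(\T)$. The analogous statement holds in
the first variable.
\end{itemize}

\subsection{Preservation of the Hadamard condition}\label{sec:had}

For a wave operator $\P$, let $\cH(\P)$ be the set of bidistributions $\nu$ such
that
\[
(\P\otimes\Id)\nu\equiv0\equiv(\Id\otimes\P)\nu\qquad\text{and}\qquad
\WF(\nu)\subset\cN_{g_\P}^+\times\cN_{g_\P}^-\,.
\]

\begin{proposition}\label{prop:H}
Let $\P$ and $\Q$ match on $U$, and let $\R=\R_{\Q\P}$. Then $\R\otimes\R$ maps
$\cH(\P)$ into $\cH(\Q)$.
\end{proposition}

\begin{proof}
Let $\nu\in\cH(\P)$. From $\Q\R=\P$ and \eqref{eq:smooth} we get
$(\Q\R\otimes\R)\nu=(\Id\otimes\R)(\P\otimes\Id)\nu\equiv0$, and likewise in the
second variable. Next, insert $\R=\Pi_\Q+\K_\Q\P$ in both factors. The terms
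containing $\P$ are smooth by \eqref{eq:smooth}, so
\[
(\R\otimes\R)\nu\equiv(\Pi_\Q\otimes\Pi_\Q)\nu\,.
\]
Now $\Pi_\Q=\G_\Q\B$, and $\B$ is a differential operator supported in $U$. By (F3),
if $(q,-q_1)\in\WF(\Pi_\Q)$, then $q\sim_{g_\Q}q_1$ and $q_1$ lies over $U$. The
two metrics agree there, so $q_1\in\cN_{g_\P}^\pm$ implies $q\in\cN_{g_\Q}^\pm$.
Applying (F4) in each variable in turn, we obtain
$\WF((\Pi_\Q\otimes\Pi_\Q)\nu)\subset\cN_{g_\Q}^+\times\cN_{g_\Q}^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{eq:dict}, $\nu'=(c'\R\otimes c'\R)\nu$, which proves (ii). Claim (iii)
follows from \eqref{eq:smooth} and from (2) of Theorem \ref{T2}, which gives
\begin{equation}\label{eq:ccr}
\G_\N(\Rd f,\Rd h)=(f,\R\G_\N\Rd h)_{g'}=\G_{\N'}(f,h)\,.
\end{equation}

Since $(\N\otimes\Id)\G_\N=0$, we have
$(\N\otimes\Id)\nu\equiv(\N\otimes\Id)\nu^\top$. The wavefront sets of the two
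sides lie in the disjoint sets $\cN_g^+\times\cN_g^-$ and $\cN_g^-\times\cN_g^+$,
so both sides are smooth. The same holds in the second variable. Thus
$\nu\in\cH(\N)$, and Proposition \ref{prop:H}, applied along the chain, gives
$\mu:=(\R\otimes\R)\nu\in\cH(c'\N')$. As $\nu'(f,h)=\mu(c'f,c'h)$ and $c'\N'$ is
selfadjoint, this proves (i) and the inclusion
$\WF(\nu')\subset\cN_{g'}^+\times\cN_{g'}^-$.

It follows that $\WF(\nu'^\top)$ does not meet $\cN_{g'}^+\times\cN_{g'}^-$.
Therefore, by (iii),
\[
\WF(\nu')=\WF(\G_{\N'})\cap(\cN_{g'}^+\times\cN_{g'}^-)\,.
\]
By (F3), this is (iv).
\end{proof}

\subsection{The M{\o}ller $*$-isomorphism}

Let $\mathcal A$ be the CCR algebra of $\N$. It is the unital $*$-algebra generated
by Hermitian elements $\Phi(f)$, linear in $f\in\Gamma_c(\E)$, subject to
$[\Phi(f),\Phi(h)]=i\G_\N(f,h)\mathbb I$ and, in the on-shell version, to
$\Phi(\N f)=0$. Let $\mathcal A'$ be the algebra of the same kind for $\N'$. A
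state $\omega$ is {\bf Hadamard} if $\omega(\Phi(f)\Phi(h))$ is a bidistribution of
Hadamard type.

\begin{corollary}
For every M{\o}ller operator $\R$, the assignment $\Phi'(f)\mapsto\Phi(\Rd f)$
extends to a $*$-isomorphism $\mathcal R:\mathcal A'\to\mathcal A$. A state
$\omega$ on $\mathcal A$ is Hadamard (resp.\ quasifree) if and only if
$\omega\circ\mathcal R$ is.
\end{corollary}

\begin{proof}
The linear bijection $\Rd$ identifies the two sets of relations, by \eqref{eq:ccr}
and by (4) of Theorem \ref{T2}. Since $\mathcal R$ acts linearly on the generators,
it preserves the Wick expansion which defines quasifree states. If $\omega$ is
Hadamard, so is $\omega\circ\mathcal R$ by Theorem \ref{T3}. For the converse,
reverse the chain and divide its terms by $c'$. Together with (2) and (5), this
shows that $\R^{-1}$ is a M{\o}ller operator from $\N'$ to $\N$.
\end{proof}

\section{Conclusion}\label{sec:concl}

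The proof separates the roles of the hypotheses. The paracausal relation serves
only to produce a chain, in Lemma \ref{lem:chain}, so Theorems \ref{T2} and
\ref{T3} hold whenever a selfadjoint chain exists. Selfadjointness of the
intermediate operators is needed only in Proposition \ref{prop:G}: Propositions
\ref{prop:R} and \ref{prop:H} hold for arbitrary matching wave operators. In
particular, if $\N$ and $\N'$ are not selfadjoint, the construction of Lemma
\ref{lem:chain} still yields a chain, whose product satisfies (3) and identifies
the solution spaces. Positivity of the fiber metric, or of $\nu$, is never used.

\end{document}
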